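\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\title[A short proof for generalized Dirichlet integrals]{A Short Proof of the Precompactness Criterion for Generalized Dirichlet Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}{Definition}

\begin{document}

\begin{abstract}
Consider smooth vector fields on a compact manifold that are definable in an o-minimal structure and satisfy H\"ormander's condition of a fixed order on a dense set. Dall'Ara proved that their Dirichlet energy ball is precompact in $L^2$ exactly when they admit no characteristic submanifold, and exactly when an iterated characteristic set is empty. We give a short proof of the full theorem. Its analytic step is one integration by parts against a defect measure, and its geometric step is a dimension count. It needs no subelliptic estimate, no Whitney--Glaeser theory and no stabilization lemma.
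\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $X_1,\ldots,X_r$ be smooth real vector fields on a compact smooth manifold $M$ of dimension $n\geq 1$, without boundary, and fix a smooth volume form $dm$. The \emph{Dirichlet energy ball} is
\[
\B=\Big\{f\in L^2(M)\colon\ X_1f,\ldots,X_rf\in L^2(M),\quad \lVert f\rVert_{L^2}^2+\sum_{j=1}^r\lVert X_jf\rVert_{L^2}^2\leq 1\Big\}.
\]
Derivatives are distributional, and we lose nothing by taking all functions real-valued. We are concerned with the question: \emph{when is $\B$ precompact in $L^2(M)$?}

H\"ormander's bracket condition \cite{hormander} is sufficient. By a counterexample that goes back to Weierstrass, it is necessary that no submanifold of positive codimension be tangent to all the $X_j$. The main theorem of Dall'Ara's paper \cite[Theorem 4]{dallara} says that this necessary condition is also sufficient for tame vector fields that satisfy the bracket condition of a fixed order on a dense set. It also detects precompactness by a chain of \emph{iterated characteristic sets}. The purpose of this note is to give a simpler proof of that theorem, restated below as Theorem \ref{thm:tame}.

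The proof in \cite{dallara} has an analytic half and a geometric half. The analytic half establishes a non-concentration inequality in flow coordinates, propagates it backwards along the chain, and combines it with subelliptic and interpolation estimates. The geometric half uses Glaeser's theorem on iterated paratangent spaces to show that the chain is definable, and then nested stratifications to show that it stabilizes. We replace each half by one observation.
\begin{enumerate}
\item If precompactness fails, the $L^2$ mass that is lost defines a measure. An integration by parts shows that \emph{every point of its support is characteristic for that support}. The support therefore survives all steps of the chain at once.
\item If there is no characteristic submanifold, the characteristic points of a nonempty definable set with empty interior are \emph{contained in} a definable set of smaller dimension. An inclusion suffices, so we never need to know whether the chain itself is definable.
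\end{enumerate}
Apart from textbook analysis, including the lemmas of Rellich and Friedrichs, we quote only $C^1$ cell decomposition and the basic properties of o-minimal dimension. As a by-product, the bound $n+1$ of \cite{dallara} on the length of the chain becomes $n$.

\medskip

Sections \ref{sec:classical}--\ref{sec:o_minimal} contain the definitions and statements. The first observation is proved in Section \ref{sec:sufficient} and the second in Section \ref{sec:drop}. Section \ref{sec:proof_tame} puts them together. The classical facts recalled in Section \ref{sec:classical} are proved in the two appendices.

\medskip

Several ideas used here come from elsewhere. The iterated characteristic sets, and the use of a $C^1$ cell to produce a characteristic submanifold, are from \cite{dallara}. Defect measures are a standard tool, see \cite{lions,gerard}. The functions vanishing on the support of our measure play a role similar to that of the compactness multipliers of \c{C}elik and Straube \cite{celik_straube}. Confining the obstruction to a set left fixed by a tangency operation has a parallel in Treuer's theorem \cite{treuer} on Property $(P)$ and the Levi core of Dall'Ara and Mongodi. Descent on dimension in the absence of integral manifolds is familiar from the work of Diederich and Forn\ae ss \cite{diederich_fornaess}. Appendix \ref{sec:weierstrass} uses the usual scaling argument, as in \cite[Appendix A]{dallara}, and Krener's flow-out argument \cite{krener}. Appendix \ref{sec:kohn} is a qualitative form of Kohn's commutator argument \cite{kohn}, surveyed in \cite{bramanti}.

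\section{Characteristic submanifolds and H\"ormander condition}\label{sec:classical}

\begin{dfn}
A characteristic submanifold is a nonempty smooth embedded submanifold $N$ of positive codimension, not necessarily closed, such that $X_j(p)\in T_pN$ for all $j$ and all $p\in N$. If $N$ is only of class $C^1$, we call it a $C^1$ characteristic submanifold.
\end{dfn}

\begin{prp}\label{prp:weierstrass}
\leavevmode
\begin{enumerate}
\item[(a)] If a characteristic submanifold exists, then $\B$ is not precompact.
\item[(b)] On any manifold, compact or not, a $C^1$ characteristic submanifold contains a smooth one.
\end{enumerate}
\end{prp}

Part (b) shows that Theorem \ref{thm:tame} does not depend on the regularity required of a submanifold. We include it because o-minimal structures need not admit $C^\infty$ cell decomposition \cite{legal_rolin}.

The \emph{degeneration locus} $Z$ is the closed set of points $p\in M$ at which the iterated commutators
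\[
[X_{i_1},\ldots,[X_{i_{k-1}},X_{i_k}]\ldots]\qquad (k\geq 1)
\]
fail to span $T_pM$. The commutators of length $k=1$ are the $X_j$ themselves. No compactness is lost away from $Z$.

\begin{prp}\label{prp:hormander}
Suppose that $f_\nu\in\B\cap C^\infty(M)$ and $f_\nu\to0$ weakly in $L^2(M)$. Then every $p\notin Z$ has a neighborhood $U$ such that $\lVert f_\nu\rVert_{L^2(U)}\to0$.
\end{prp}

This is immediate from Rellich's lemma and H\"ormander's subelliptic estimate, which \cite{dallara} takes as known. A reader who does the same may skip Appendix \ref{sec:kohn}, where we prove the proposition directly.

\section{Characteristic points and a sufficient condition}\label{sec:char}

\begin{dfn}
For any $A\subseteq M$, let $\ch(A)$ be the set of points $p\in A$ such that
\[
X_1u(p)=\cdots=X_ru(p)=0\qquad\text{for every $u\in C^1(M)$ with $u|_A=0$.}
\]
The iterated characteristic sets of $A$ are $A_0=A$ and $A_{k+1}=\ch(A_k)$.
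\end{dfn}

In the language of \cite{dallara}, $\ch(A)$ is the set where all the $X_j$ are $C^1$-Zariski tangent to $A$. We need two evident properties of this operation. It is \emph{monotone}: $A\subseteq A'$ implies $\ch(A)\subseteq\ch(A')$. It is also \emph{local}: if $U$ is open, then $\ch(A)\cap U$ is the characteristic set of $A\cap U$ in the manifold $U$. For the latter, multiply $u$ by a cutoff equal to $1$ near $p$.

\begin{thm}[Sufficient condition]\label{thm:sufficient}
If $\B$ is not precompact, then there is a nonempty closed set $K\subseteq Z$ with $\ch(K)=K$. Consequently, $\B$ is precompact whenever $Z_k$ is empty for some $k$.
\end{thm}

The second assertion is \cite[Theorem 3]{dallara}. Neither assertion involves tameness.

\section{The o-minimal setting}\label{sec:o_minimal}

Fix an o-minimal structure on the real field, to which the word \emph{definable} will refer. Our reference is \cite{vandendries}. Finite Boolean combinations, projections and closures of definable sets are definable, and so are the partial derivatives of a definable $C^1$ function. Each nonempty definable set has a dimension in $\{0,1,2,\ldots\}$, and $\dim\emptyset=-\infty$. We use three standard facts.
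\begin{enumerate}
\item[(O1)] Every definable subset of $\R^n$ is a finite disjoint union of $C^1$ cells \cite[Ch.~7, (3.2)]{vandendries}. After a permutation of the coordinates, a $C^1$ cell of dimension $d$ is the graph of a definable $C^1$ map $h\colon D\to\R^{n-d}$, with $D\subseteq\R^d$ open and nonempty. For $d=0$ it is a point.
\item[(O2)] Dimension is invariant under definable bijections, and the dimension of a finite union is the largest dimension of its members. A definable subset of $\R^d$ has dimension less than $d$ if and only if its interior is empty \cite[Ch.~4, \S1]{vandendries}.
\item[(O3)] If $C$ is definable and nonempty, then $\dim(\overline C\setminus C)<\dim C$ \cite[Ch.~4, (1.8)]{vandendries}.
\end{enumerate}

A \emph{definable smooth manifold} is a smooth manifold with a finite atlas whose chart images and transition maps are definable. A subset or a vector field is definable if it is so in each of these charts.

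Let $Z^{(s)}\supseteq Z$ be the set where the commutators of length at most $s$ fail to span the tangent space. In a chart, it is the common zero set of finitely many determinants of commutators. Hence it is definable when the $X_j$ are.

\begin{thm}[Dall'Ara's characterization]\label{thm:tame}
Let $X_1,\ldots,X_r$ be smooth definable vector fields on a compact definable smooth manifold $M$ of dimension $n$. Let $E\supseteq Z$ be a definable set with empty interior. For any smooth volume form, the following are equivalent:
\begin{enumerate}
\item $\B$ is precompact in $L^2(M)$;
\item no characteristic submanifold exists;
\item $E_k=\emptyset$ for some $k$.
\end{enumerate}
When they hold, $E_n=\emptyset$. In particular, all this applies to $E=Z^{(s)}$ if $Z^{(s)}$ has empty interior.
\end{thm}

The case $E=Z^{(s)}$ is \cite[Theorem 4]{dallara}, and the general case is the extension stated just after it. Both appear there with $n+1$ in place of $n$.

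\section{Proof of Theorem \ref{thm:sufficient}}\label{sec:sufficient}

Suppose that $\B$ is not precompact. By Friedrichs' lemma \cite{friedrichs}, $\B\cap C^\infty(M)$ is $L^2$-dense in $\B$. It therefore contains a sequence $g_\nu$ whose mutual $L^2$ distances are at least some $\delta>0$, and we may assume that $g_\nu$ converges weakly. The functions $f_\nu=(g_{\nu+1}-g_\nu)/2$ lie in $\B\cap C^\infty(M)$, tend weakly to $0$, and have norm at least $\delta/2$.

After passing to a subsequence, there is a finite positive Borel measure $\mu$ such that
\[
\int_M\varphi f_\nu^2\,dm\longrightarrow\int_M\varphi\,d\mu\qquad\forall\varphi\in C(M).
\]
Let $K$ be the support of $\mu$. Taking $\varphi=1$ shows that $K\neq\emptyset$, and Proposition \ref{prp:hormander} shows that $K\subseteq Z$.

Let $u\in C^1(M)$ vanish on $K$. Then $\lVert uf_\nu\rVert_{L^2}^2\to\int u^2\,d\mu=0$. Integration by parts gives
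\[
\int_M(X_ju)\,f_\nu^2\,dm=-\int_M uf_\nu\,\big(2X_jf_\nu+f_\nu\dv X_j\big)\,dm,
\]
where the divergence is taken with respect to $dm$. On the right, the factor in parentheses is bounded in $L^2$. Letting $\nu\to\infty$, we get
\[
\int_M X_ju\,d\mu=0.
\]
The same identity holds for $\psi u$, for any $\psi\in C^\infty(M)$. Since $X_j(\psi u)=\psi X_ju$ on $K$, we find that $\int\psi\,X_ju\,d\mu=0$ for all such $\psi$. Thus the continuous function $X_ju$ vanishes $\mu$-almost everywhere, and hence everywhere on $K$. This says that $\ch(K)=K$.

Finally, monotonicity gives $K=K_k\subseteq Z_k$ for every $k$, so no $Z_k$ is empty. \qed

\section{Dimension drop lemma}\label{sec:drop}

\begin{lem}[Dimension drop]\label{lem:drop}
Let $X_1,\ldots,X_r$ be smooth definable vector fields on a definable open set $\Omega\subseteq\R^n$, with no characteristic submanifold. Let $A\subseteq\Omega$ be nonempty and definable, with $\dim A<n$. Then there is a definable set $A'$ such that
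\[
\ch(A)\subseteq A'\subseteq A\qquad\text{and}\qquad\dim A'<\dim A.
\]
\end{lem}

\begin{proof}
Partition $A$ into finitely many $C^1$ cells. Write a cell $C$ as a graph $\{(y,z)\colon y\in D,\ z=h(y)\}$, as in (O1), and put
\[
u_C(y,z)=z-h(y),\qquad T_C=\{p\in C\colon X_ju_C(p)=0\ \text{ for all }j\}.
\]
The set $T_C$ is definable, and it consists of the points where all the $X_j$ are tangent to $C$. Its projection to $D$ has empty interior. Otherwise the graph of $h$ over that interior would be a $C^1$ characteristic submanifold, which Proposition \ref{prp:weierstrass}(b) excludes. So $\dim T_C<\dim C$ by (O2). By (O2) and (O3), the definable set
\[
A'=A\cap\bigcup_C\big(T_C\cup(\overline C\setminus C)\big)
\]
has dimension less than $\dim A$.

Let $p\in A\setminus A'$, and let $C$ be the cell containing $p$. No other cell has $p$ in its closure, so $A$ coincides with $C$ near $p$. Thus the components of $u_C$ are $C^1$ functions near $p$ that vanish on $A$. Since $p\notin T_C$, some $X_ju_C(p)$ is nonzero. By locality, $p\notin\ch(A)$.
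\end{proof}

\section{Proof of Theorem \ref{thm:tame}}\label{sec:proof_tame}

The implication (1)$\Rightarrow$(2) is Proposition \ref{prp:weierstrass}(a).

Assume (2), and identify the domain of a definable chart with its image $\Omega\subseteq\R^n$. We claim that $E_k\cap\Omega$ is contained in a definable subset of $\Omega$ of dimension at most $n-1-k$. For $k=0$ this holds because $E$ has empty interior. Suppose that $A$ is such a set for the index $k$. By locality and monotonicity, $E_{k+1}\cap\Omega\subseteq\ch(A)$. If $A$ is empty there is nothing to prove, and otherwise Lemma \ref{lem:drop} gives the claim for $k+1$. Taking $k=n$, we get $E_n\cap\Omega=\emptyset$. The charts cover $M$, so $E_n=\emptyset$, and (3) holds.

Assume (3). Then $Z_k\subseteq E_k=\emptyset$ by monotonicity, and Theorem \ref{thm:sufficient} gives (1). \qed

\appendix

\section{Proof of Proposition \ref{prp:weierstrass}}\label{sec:weierstrass}

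Let $N$ be the given submanifold and $c\geq1$ its codimension. We use local coordinates $(y,z)\in\R^{n-c}\times\R^c$ centered at a point of $N$, and write $X_j=a_j\cdot\partial_y+b_j\cdot\partial_z$.

\medskip

(a) Choose the coordinates, on a product of balls, so that $N=\{z=0\}$. Tangency gives $b_j=O(|z|)$. Take a nonzero test function $\eta$ in this product, and set
\[
f_t(y,z)=t^{c/2}\eta(y,tz)\qquad(t\geq1).
\]
The support of $f_t$ has volume $O(t^{-c})$, and $b_j=O(1/t)$ on it. Hence $f_t$ and $X_jf_t$ are $O(t^{c/2})$ pointwise and $O(1)$ in $L^2$. So there is $\epsilon>0$ with $\epsilon f_t\in\B$ for all $t$. As $t\to\infty$, the functions $f_t$ tend to $0$ almost everywhere, while their $L^2$ norms stay bounded below. Therefore $f_1,f_2,\ldots$ has no subsequence converging in $L^2$.

\medskip

(b) Shrinking $N$, we may assume that it is a $C^1$ graph $z=h(y)$. By tangency, each solution of $\dot y=a_j(y,h(y))$ lifts to an integral curve $(y,h(y))$ of $X_j$. By uniqueness of integral curves, for each $p\in N$ we have $\exp(tX_j)q\in N$ whenever $(t,q)\in\R\times N$ is close to $(0,p)$.

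Among the nonempty smooth submanifolds of the ambient manifold that are contained in $N$, which include points, choose $S$ of maximal dimension. Suppose that $X_j(p)\notin T_pS$ for some $j$ and some $p\in S$. Then $(t,q)\mapsto\exp(tX_j)q$ is a smooth embedding of a small neighborhood of $(0,p)$ in $\R\times S$, and its image lies in $N$. This contradicts maximality, so $S$ is characteristic. \qed

\section{Proof of Proposition \ref{prp:hormander}}\label{sec:kohn}

On the flat torus $\T^n$, let $\lVert g\rVert_t^2=\langle(1-\Delta)^tg,g\rangle$ define the norm of the Sobolev space $W^t$. We first show that any two smooth vector fields $X,Y$ satisfy
\begin{equation}\label{eq:bracket}
\lVert[X,Y]g\rVert_{-1}^2\lesssim\big(\lVert Xg\rVert_0+\lVert g\rVert_0\big)\big(\lVert Yg\rVert_{-1}+\lVert g\rVert_{-1}\big),
\end{equation}
with a constant independent of $g\in C^\infty(\T^n)$.

Put $G=(1-\Delta)^{-1}$ and $P=G[X,Y]$. Then $P$ gains one derivative: it is bounded from $W^{t-1}$ to $W^t$ for each integer $t$. For any smooth vector field $V$, the same is true of
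\[
[V,P]=G[V,\Delta]P+G[V,[X,Y]],
\]
because $[V,\Delta]$ is a differential operator of order at most two. The formal adjoint of $V$ is $V^*=-V-\dv V$, so
\[
\lVert V^*Pg\rVert_t\lesssim\lVert Vg\rVert_{t-1}+\lVert g\rVert_{t-1}.
\]
We obtain \eqref{eq:bracket} by inserting this bound in
\begin{align*}
\lVert[X,Y]g\rVert_{-1}^2&=\langle Yg,X^*Pg\rangle-\langle Xg,Y^*Pg\rangle\\
&\leq\lVert Yg\rVert_{-1}\lVert X^*Pg\rVert_1+\lVert Xg\rVert_0\lVert Y^*Pg\rVert_0.
\end{align*}

Now let $p\notin Z$. Take a coordinate neighborhood $\Omega$ of $p$ on which some iterated commutators $Y_1,\ldots,Y_n$ form a frame. After shrinking $\Omega$, we may regard it as an open subset of $\T^n$ and extend the fields $X_j|_\Omega$ smoothly to $\T^n$. Let $g_\nu=\chi f_\nu$, where $\chi\in C_c^\infty(\Omega)$ equals $1$ near $p$.

The sequences $g_\nu$ and $X_jg_\nu$ are bounded in $L^2$ and tend to $0$ as distributions. By Rellich's lemma, they tend to $0$ in $W^{-1}$. Induction on the length, using \eqref{eq:bracket} with $X=X_j$, shows that $Yg_\nu\to0$ in $W^{-1}$ for every iterated commutator $Y$. On the support of $\chi$, each $\partial_i$ is a combination of $Y_1,\ldots,Y_n$ with coefficients in $C_c^\infty(\Omega)$. Hence $\partial_ig_\nu\to0$ in $W^{-1}$, and
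\[
\lVert g_\nu\rVert_0^2=\lVert g_\nu\rVert_{-1}^2+\sum_{i=1}^n\lVert\partial_ig_\nu\rVert_{-1}^2\longrightarrow0.
\]
Since $g_\nu=f_\nu$ on a fixed neighborhood of $p$, the proposition follows. \qed

\begin{thebibliography}{99}

\bibitem{bramanti} M. Bramanti, \emph{On the proof of H\"ormander's hypoellipticity theorem}, Le Matematiche \textbf{75} (2020), 3--26.

\bibitem{celik_straube} M. \c{C}elik and E. J. Straube, \emph{Observations regarding compactness in the $\overline\partial$-Neumann problem}, Complex Var. Elliptic Equ. \textbf{54} (2009), 173--186.

\bibitem{dallara} G. M. Dall'Ara, \emph{On generalized Dirichlet integrals in the smooth and in the o-minimal setting}, arXiv:2411.19540 (2024).

\bibitem{diederich_fornaess} K. Diederich and J. E. Forn\ae ss, \emph{Pseudoconvex domains with real-analytic boundary}, Ann. of Math. \textbf{107} (1978), 371--384.

\bibitem{vandendries} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

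\bibitem{friedrichs} K. O. Friedrichs, \emph{The identity of weak and strong extensions of differential operators}, Trans. Amer. Math. Soc. \textbf{55} (1944), 132--151.

\bibitem{gerard} P. G\'erard, \emph{Microlocal defect measures}, Comm. Partial Differential Equations \textbf{16} (1991), 1761--1794.

\bibitem{hormander} L. H\"ormander, \emph{Hypoelliptic second order differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem{kohn} J. J. Kohn, \emph{Pseudo-differential operators and hypoellipticity}, Proc. Sympos. Pure Math. 23, Amer. Math. Soc., 1973, 61--69.

\bibitem{krener} A. J. Krener, \emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}, SIAM J. Control \textbf{12} (1974), 43--52.

\bibitem{legal_rolin} O. Le Gal and J.-P. Rolin, \emph{An o-minimal structure which does not admit $C^\infty$ cellular decomposition}, Ann. Inst. Fourier \textbf{59} (2009), 543--562.

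\bibitem{lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, Part 1}, Rev. Mat. Iberoamericana \textbf{1} (1985), no.~1, 145--201.

\bibitem{treuer} J. N. Treuer, \emph{Sufficient condition for compactness of the $\overline\partial$-Neumann operator using the Levi core}, arXiv:2209.01162 (2022).

\end{thebibliography}

\end{document}
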